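\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the {\L}aba--Wolff\\ local smoothing estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we give a short, self-contained proof of the inequality of
{\L}aba and Wolff \cite{LW} for functions with frequencies near the light
cone in $\R^{d+1}$, $d\geq 3$.

Let $\Gamma=\{r(e,1):\ r\geq0,\ e\in S^{d-1}\}$. For large $N$, let
$\Gamma_N$ be the set of points within distance $1$ of
$\{\zeta\in\Gamma:\ N/2\leq|\zeta|\leq 2N\}$. Cover $S^{d-1}$ by boundedly
overlapping caps $\Theta$ of diameter comparable to $N^{-1/2}$, and let
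$y_\Theta$ be a smooth partition of unity on $\Gamma_N$ subordinate to the
corresponding sectors. For $\hat f$ supported in $\Gamma_N$, define
$f_\Theta$ by $\widehat{f_\Theta}=y_\Theta\hat f$; this is the function
$\Xi_\Theta*f$ of \cite{LW}. Put
\[
\|f\|_{p,mic}=\Big(\sum_\Theta\|f_\Theta\|_p^p\Big)^{1/p},
\qquad
\|f\|_{\infty,mic}=\sup_\Theta\|f_\Theta\|_\infty .
\]

\begin{maintheorem}\label{thm1}
Let $d\geq3$ and $q_d<p\leq\infty$, where
$q_d=2+4/\lfloor\frac{d-1}{2}\rfloor$. For every $\e>0$ there is a constant
$C_\e$ such that, whenever $\hat f$ is supported in $\Gamma_N$,
\begin{equation}\label{main}
\|f\|_p\leq C_\e N^{\e}N^{\frac{d-1}{2}-\frac dp}\|f\|_{p,mic}.
\end{equation}
\end{maintheorem}

The main theorem of \cite{LW} is \eqref{main} for
$p>p_d=\min(2+\frac{8}{d-3},\,2+\frac{32}{3d-7})$. It is contained in
Theorem \ref{thm1}, because
\[
q_d\leq 2+\frac{8}{d-2}=2+\frac{32}{4d-8}<p_d .
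\]
For instance, $q_3=6$ while $p_3=18$. The applications to local smoothing
and to cone multipliers are derived from \eqref{main} as in \cite{W} and
\cite{LW}, and we do not discuss them here.

The inequality originates with Wolff \cite{W}, who treated $d=2$. The proofs
in \cite{W} and \cite{LW} combine wave packet decompositions, incidence
bounds and an induction on scales. Garrig\'os and Seeger \cite{GS} enlarged
the range of $p$ by adding bilinear restriction estimates. Bourgain and
Demeter \cite{BD} reached the optimal range $p\geq2+\frac4{d-1}$ by means of
multilinear restriction theory. We do not reach that range; what is new
here is the proof. It needs only the non-endpoint Stein--Tomas estimate,
whose short proof we include, together with Plancherel's theorem, H\"older's
inequality and linear changes of variables.

The closest earlier work is that of Oh \cite{O}, who showed that the
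restriction conjecture for the paraboloid in $\R^{m+1}$ implies $\ell^p$
decoupling, up to the critical exponent, for the paraboloid in $\R^{2m+1}$.
For $m=1$ the conjecture is a classical theorem, and his argument together
with the passage from paraboloids to cones in \cite{BD} gives the case $d=3$
of \eqref{main}. We take from Oh the central device of our proof, which is
to divide the angular variables into two groups and refine them in turn. We
also use the approximation of a radially thin piece of the cone by a
parabolic cylinder, which comes from Pramanik and Seeger \cite{PS} and from
\cite{BD}.

To these ideas we add three observations. First, Oh's alternation still
produces the sharp power of $N$ above the critical exponent, and in the
range of \cite{LW} the Stein--Tomas estimate can take the place of the
restriction conjecture. Second, the two groups may have different sizes, so
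all dimensions are covered. Third, the same iteration can be run directly on
the cone, so that no decoupling theorem for the paraboloid is needed as an
intermediate step.

The count behind the proof is simple. Refining $m$ angular variables by a
factor $R$ costs $R^{mp-2m-1}$ in the $p$-th power of the norm. The saving
$R^{-1}$ here is the same for every $m$, so by treating the $d-1$ variables
in two groups we collect it twice. The total is $R^{(d-1)p-2d}$, and for
$R=N^{1/2}$ this is the power required in \eqref{main}.

Section \ref{prel} fixes the notation. In Section \ref{fam} we reduce to
{\em $K$-families}, whose frequencies lie in a thin radial slice of the
cone. Section \ref{thm} states the refinement step, Proposition \ref{step},
and derives Theorem \ref{thm1} from it. Section \ref{par} contains two
standard lemmas on the paraboloid, and the proposition is proved in Section
\ref{last}.


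\section{Notation and preliminaries}\label{prel}

We set $n=d-1$ and let $K\geq2$ be an integer, to be chosen at the end in
terms of $\e$. Constants, including those implicit in $\lesssim$, $\approx$
and $O(\cdot)$, may depend on $d$, $p$ and the constants describing the
caps. They never depend on $N$ or $K$.

The {\em spectrum} of a function is the support of its Fourier transform. A
{\em $\sigma$-cube} in $\R^m$ is a set $a+[0,\sigma)^m$ with
$a\in\sigma\Z^m$. In each dimension we fix a Schwartz function $\psi$ with
$\psi(0)=1$ and spectrum in the unit ball.

Only two properties of the functions $f_\Theta$ will be used. Their sum is
$f$, and
\begin{equation}\label{sector}
\mbox{the spectrum of $f_\Theta$ is within $O(1)$ of }
\{r(e,1):\ e\in\Theta,\ r\approx N\}.
\end{equation}
There are $O(N^{n/2})$ caps, so the triangle inequality gives \eqref{main}
for $p=\infty$. H\"older's inequality, in the form
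\begin{equation}\label{holder}
\Big\|\sum_{i=1}^M g_i\Big\|_p^p\leq M^{p-1}\sum_{i=1}^M\|g_i\|_p^p,
\end{equation}
gives it for bounded $N$. We may therefore assume that $p<\infty$, that $N$
is large with $N\geq K^2$, and that every $f_\Theta$ is in $L^p$.

We may also assume that the $f_\Theta$ are Schwartz functions. Indeed, for
$0<s\leq1$ the functions $\psi(sx)f_\Theta(x)$ are Schwartz, satisfy
\eqref{sector}, and have $L^p$ norm $O(\|f_\Theta\|_p)$. We can then let
$s\to0$ and use Fatou's lemma.

Finally, an inequality $\|\sum g_i\|_p^p\leq A\sum\|g_i\|_p^p$ is unaffected
by an invertible linear change of variables, since both sides acquire the
same Jacobian. We are thus free to use any linear coordinates in frequency
space.


\section{$K$-families}\label{fam}

We write frequencies as $(\xi,\tau,\eta)\in\R^n\times\R\times\R$, and for
$\eta>0$ we put
\[
\omega=\frac{\xi}{\eta},\qquad h=\tau-\frac{|\xi|^2}{\eta}.
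\]
In the coordinates chosen below the cone is $\{h=0\}$, and $\omega$
parametrizes its rays.

\begin{definition}\label{Kfam}
A finite family of Schwartz functions $g_\Theta$ is a {\em $K$-family} if
there are a number $\eta_0\approx1$ and points $\omega_\Theta\in\R^n$,
$|\omega_\Theta|\leq1$, with the following properties. Every ball of radius
$N^{-1/2}$ contains $\omega_\Theta$ for $O(1)$ indices $\Theta$. On the
spectrum of $g_\Theta$ we have
\begin{equation}\label{plate}
\eta\approx1,\qquad|\omega-\omega_\Theta|\lesssim N^{-1/2},
\qquad|h|\lesssim N^{-1},
\end{equation}
\begin{equation}\label{thin}
|\eta-\eta_0|\lesssim K^{-2}.
\end{equation}
\end{definition}

The constants in this definition are those produced by the next proof.

\begin{lemma}\label{reduce}
If $\|\sum g_\Theta\|_p^p\leq A\sum\|g_\Theta\|_p^p$ for every $K$-family,
then
\[
\|f\|_p\lesssim K^2A^{1/p}\|f\|_{p,mic}.
\]
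\end{lemma}

\noindent\underline{Proof}
Divide the caps into $2d$ classes, each contained in a hemisphere. It is
enough to treat one class, and after a rotation we may take the hemisphere
to be $\{e_d\geq0\}$. Use the linear coordinates
\[
\xi=\frac{(\zeta_1,\dots,\zeta_{d-1})}{N},\qquad
\tau=\frac{\zeta_{d+1}-\zeta_d}{N},\qquad
\eta=\frac{\zeta_{d+1}+\zeta_d}{N}.
\]
At a point $\zeta=r(e,1)$ with $r\approx N$ and $e_d\geq0$ we have
\[
\eta\approx1,\qquad h=0,\qquad\omega=\frac{(e_1,\dots,e_{d-1})}{1+e_d}.
\]
The map $e\mapsto\omega$ is stereographic projection, a bi-Lipschitz map of
the hemisphere onto the unit ball. Let $\omega_\Theta$ be the image of the
center of $\Theta$. These points are distributed as Definition \ref{Kfam}
requires, since the caps have bounded overlap. Moving $\zeta$ by $O(1)$
changes $\eta$, $\omega$ and $h$ by $O(N^{-1})$. Hence \eqref{sector}
implies \eqref{plate} on the spectrum of $f_\Theta$.

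To obtain \eqref{thin}, choose $\varphi\in C_0^\infty((-1,1))$ whose integer
translates sum to $1$. Let $g_\Theta^i$ be the result of applying the
Fourier multiplier $\varphi(K^2\eta-i)$ to $f_\Theta$. This multiplier acts
by convolution with a measure of total variation $\|\check\varphi\|_1$, so
$\|g^i_\Theta\|_p\lesssim\|f_\Theta\|_p$. Only $O(K^2)$ integers $i$ give a
nonzero family $\{g^i_\Theta\}_\Theta$. Each such family is a $K$-family,
with $\eta_0$ any value that $\eta$ takes on its spectra. We apply the
hypothesis to each of them and sum in $i$.
\qed


\section{Proof of Theorem \ref{thm1}}\label{thm}

Write $\R^n=\R^{n_0}\times\R^{n_1}$, where $n_0=\lfloor n/2\rfloor$ and
$n_1=n-n_0$. We have $n_1\geq n_0\geq1$, so the assumption $p>q_d$ gives
\begin{equation}\label{range}
p>2+\frac4m\qquad\mbox{for }m=n_0,\ n_1.
\end{equation}

\begin{definition}\label{box}
Let $j\geq0$ be an integer. The {\em long factor} at stage $j$ is $\R^{n_0}$
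if $j$ is even and $\R^{n_1}$ if $j$ is odd, and $m_j$ denotes its
dimension. The other factor is {\em short}. A {\em $j$-box} is the product
of a $K^{-j}$-cube in the long factor and a $K^{-j-1}$-cube in the short
factor.
\end{definition}

The $j$-boxes partition $\R^n$. If we cut the long cube of a $j$-box into
$K^{-j-2}$-cubes and leave the short cube alone, the two factors exchange
roles and we obtain $K^{2m_j}$ boxes of stage $j+1$. We call them the {\em
children} of the $j$-box. Given a $K$-family and a box $J$, we write
\[
g_J=\sum_{\Theta:\ \omega_\Theta\in J}g_\Theta .
\]

\begin{proposition}\label{step}
Let $q_d<p<\infty$. There is a constant $C_0\geq1$, independent of $N$, $K$
and $j$, with the following property. If $K^{j+2}\leq N^{1/2}$, then for
every $K$-family and every $j$-box $J$,
\[
\|g_J\|_p^p\leq C_0K^{2(m_jp-2m_j-1)}\sum_{J'}\|g_{J'}\|_p^p,
\]
where $J'$ runs over the children of $J$.
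\end{proposition}

\noindent\underline{Proof of Theorem \ref{thm1}, assuming Proposition \ref{step}}
Fix a $K$-family, and let $S_j$ be the sum of $\|g_J\|_p^p$ over all
$j$-boxes. Put
\[
\beta=\frac{np}{2}-n-1=p\Big(\frac{d-1}{2}-\frac dp\Big),
\]
which is positive by \eqref{range}. Let $k\geq0$ be the integer with
$K^{2k+1}\leq N^{1/2}<K^{2k+3}$. The proposition applies for
$0\leq j\leq2k-1$. Since $m_j+m_{j+1}=n$, two consecutive applications cost
$C_0^2K^{2(np-2n-2)}=C_0^2K^{4\beta}$. Using $K^{4k}\leq N$, we get
\[
S_0\leq C_0^{2k}K^{4k\beta}S_{2k}
\leq N^{\frac{\log C_0}{2\log K}}N^{\beta}S_{2k}.
\]

The unit ball meets $O(K^n)$ boxes of stage $0$. A box of stage $2k$ has
sides at most $K^{-2k}<K^3N^{-1/2}$, so it contains $\omega_\Theta$ for
$O(K^{3n})$ indices $\Theta$. By \eqref{holder},
\[
\Big\|\sum_\Theta g_\Theta\Big\|_p^p\lesssim K^{np}S_0,
\qquad
S_{2k}\lesssim K^{3np}\sum_\Theta\|g_\Theta\|_p^p .
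\]
These three bounds and Lemma \ref{reduce} give
\[
\|f\|_p\lesssim K^{4n+2}N^{\frac{\log C_0}{2p\log K}}
N^{\frac{d-1}{2}-\frac dp}\|f\|_{p,mic}.
\]
Choosing $K$ so large that $\log C_0\leq2p\e\log K$, we obtain \eqref{main}.
\qed


\section{Two lemmas on the paraboloid}\label{par}

In this section $m\geq1$, $2+\frac4m<p<\infty$, and $R\geq1$ is an integer.
Implicit constants depend only on $m$, $p$ and the constant $C$ in the
hypotheses.

The first lemma is the non-endpoint Stein--Tomas estimate for the paraboloid
(\cite{T}, \cite{St}). We recall its usual proof.

\begin{lemma}\label{tomas}
If $G$ is a Schwartz function on $\R^{m+1}$ with spectrum in
\[
\{(\xi,\tau)\in\R^m\times\R:\ |\xi|\leq C,\ |\tau-|\xi|^2|\leq C/R\},
\]
then $\|G\|_p\lesssim R^{-1/2}\|G\|_2$.
\end{lemma}

\noindent\underline{Proof}
Let $P$ be the Fourier multiplier $\chi(\xi)\gamma(R(\tau-|\xi|^2))$, where
$\chi$ and $\gamma$ are real $C_0^\infty$ functions equal to $1$ on the
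balls of radius $C$ about the origin. Then $PG=G$ and $PP^*=P^2$, so it
suffices to show that $\|P^2\|_{L^{p'}\to L^p}\lesssim R^{-1}$. We have
\[
P^2H(\cdot,t)=R^{-1}\int(\gamma^2)^\vee\Big(\frac{t-s}{R}\Big)\,
U(t-s)H(\cdot,s)\,ds,
\]
where $U(t)$ is the multiplier $\chi(\xi)^2e^{2\pi it|\xi|^2}$ on $\R^m$.

The operators $U(t)$ are uniformly bounded on $L^2$. The kernel of $U(t)$ is
$O(1)$. It is also $O(|t|^{-m/2})$, being the convolution of
$(\chi^2)^\vee\in L^1$ with the Schr\"odinger kernel. By the Riesz--Thorin
theorem,
\[
\|U(t)\|_{L^{p'}\to L^p}\lesssim(1+|t|)^{-m(\frac12-\frac1p)}.
\]
The right side belongs to $L^{p/2}(\R)$ because $p>2+\frac4m$. As
$(\gamma^2)^\vee$ is bounded, Young's inequality in $t$ finishes the proof.
\qed

The second lemma follows from the first by local orthogonality. Deductions
of this kind are well known; compare \cite[Section 2.1]{BD} and
\cite[Proposition 1.5]{GMO}.

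\begin{lemma}\label{balls}
Let $\ell:\R^D\to\R^{m+1}$ be a linear surjection. For each
$\nu\in R^{-1}\Z^m\cap[0,1)^m$, let $F_\nu$ be a Schwartz function on $\R^D$
whose spectrum is mapped by $\ell$ into the ball of radius $C/R$ about
$(\nu,|\nu|^2)$. Then
\[
\Big\|\sum_\nu F_\nu\Big\|_p^p\lesssim R^{mp-2m-1}\sum_\nu\|F_\nu\|_p^p,
\]
with a constant independent of $\ell$.
\end{lemma}

\noindent\underline{Proof}
After a linear change of variables, $\ell$ is the projection onto the first
$m+1$ coordinates. If we freeze the remaining spatial variables, each
$F_\nu$ becomes a Schwartz function on $\R^{m+1}$ with spectrum in the
corresponding ball. By Fubini's theorem we may therefore assume that $D=m+1$
and that $\ell$ is the identity.

Let $F=\sum F_\nu$, and for $y\in\R^{m+1}$ let $\psi_y(x)=\psi((x-y)/R)$.
The spectrum of $\psi_y^2F_\nu$ lies in the ball of radius $(C+2)/R$ about
$(\nu,|\nu|^2)$. These $R^m$ balls have bounded overlap, and they lie in a
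region of the type considered in Lemma \ref{tomas}. Put
$\frac1r=\frac12-\frac1p$. Applying Lemma \ref{tomas}, then Plancherel's
theorem, and then H\"older's inequality in both $x$ and $\nu$, we find that
\begin{align*}
\|\psi_y^2F\|_p
&\lesssim R^{-1/2}\|\psi_y^2F\|_2
\lesssim R^{-1/2}\Big(\sum_\nu\|\psi_y^2F_\nu\|_2^2\Big)^{1/2}\\
&\leq R^{-1/2}R^{m/r}\|\psi_y\|_r
\Big(\sum_\nu\|\psi_yF_\nu\|_p^p\Big)^{1/p}.
\end{align*}
Since $\|\psi_y\|_r\approx R^{(m+1)/r}$, the factor in front of the last sum
is comparable to $R^{m-\frac{2m+1}{p}}$. Now take $p$-th powers and
integrate in $y$. For every $x$, both $\int|\psi_y(x)|^{2p}dy$ and
$\int|\psi_y(x)|^pdy$ are comparable to $R^{m+1}$. This factor cancels, and
the lemma follows.
\qed


\section{Proof of Proposition \ref{step}}\label{last}

Put $m=m_j$, $\sigma=K^{-j}$ and $R=K^2$. For $v\in\R^n$, let $v'$ and $v''$
be its components in the long and short factors at stage $j$. Let $a$ be the
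corner of $J$, so that
\[
J=\{v:\ v'-a'\in[0,\sigma)^m,\ v''-a''\in[0,\sigma/K)^{n-m}\}.
\]
The children of $J$ are the boxes
\[
J_\nu=\{v\in J:\ \sigma^{-1}(v'-a')\in\nu+[0,1/R)^m\},
\qquad\nu\in R^{-1}\Z^m\cap[0,1)^m,
\]
and $g_J=\sum_\nu g_{J_\nu}$.

The hypothesis $K^{j+2}\leq N^{1/2}$ says that $N^{-1/2}\leq\sigma/R$. By
\eqref{plate} and \eqref{thin}, on the spectrum of $g_{J_\nu}$ we therefore
have
\begin{equation}\label{child}
\begin{aligned}
\sigma^{-1}(\omega'-a')&=\nu+O(R^{-1}),\qquad&
\sigma^{-2}|\omega''-a''|^2&=O(R^{-1}),\\
\eta/\eta_0&=1+O(R^{-1}),&
\sigma^{-2}h&=O(R^{-2}).
\end{aligned}
\end{equation}

Consider the linear map $\ell:\R^{d+1}\to\R^{m+1}$ given by
\[
\ell(\xi,\tau,\eta)=\frac1{\eta_0}\Big(\frac{\xi'-\eta a'}{\sigma},\
\frac{\tau-2a\cdot\xi+|a|^2\eta}{\sigma^2}\Big).
\]
It is surjective, as one sees by varying $\xi'$ and $\tau$ alone.
Substituting $\xi=\eta\omega$ and $\tau=h+\eta|\omega|^2$, we obtain
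\[
\ell(\xi,\tau,\eta)=\frac{\eta}{\eta_0}\Big(\frac{\omega'-a'}{\sigma},\
\frac{|\omega'-a'|^2+|\omega''-a''|^2}{\sigma^2}\Big)
+\Big(0,\ \frac{h}{\eta_0\sigma^2}\Big).
\]
By \eqref{child}, this equals $(\nu,|\nu|^2)+O(R^{-1})$ on the spectrum of
$g_{J_\nu}$, with a constant independent of $N$, $K$ and $J$. In view of
\eqref{range}, Lemma \ref{balls} applies to $F_\nu=g_{J_\nu}$ and gives
\[
\|g_J\|_p^p\lesssim R^{mp-2m-1}\sum_\nu\|g_{J_\nu}\|_p^p .
\]
Since $R=K^2$, this proves the proposition, and with it Theorem \ref{thm1}.
\qed


\begin{thebibliography}{9}

\bibitem{BD} J. Bourgain and C. Demeter, {\em The proof of the $\ell^2$
decoupling conjecture}, Ann. of Math. (2) 182 (2015), 351--389.

\bibitem{GS} G. Garrig\'os and A. Seeger, {\em On plate decompositions of
cone multipliers}, Proc. Edinb. Math. Soc. (2) 52 (2009), 631--651.

\bibitem{GMO} L. Guth, D. Maldague and C. Oh, {\em Small cap decoupling for
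the paraboloid in $\R^n$}, arXiv:2307.06445.

\bibitem{LW} I. {\L}aba and T. Wolff, {\em A local smoothing estimate in
higher dimensions}, J. Anal. Math. 88 (2002), 149--171.

\bibitem{O} C. Oh, {\em On decoupling and restriction estimates},
arXiv:2503.14276.

\bibitem{PS} M. Pramanik and A. Seeger, {\em $L^p$ regularity of averages
over curves and bounds for associated maximal operators}, Amer. J. Math. 129
(2007), 61--103.

\bibitem{St} R. Strichartz, {\em Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations}, Duke Math. J.
44 (1977), 705--714.

\bibitem{T} P. Tomas, {\em A restriction theorem for the Fourier transform},
Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{W} T. Wolff, {\em Local smoothing type estimates on $L^p$ for large
$p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.

\end{thebibliography}

\end{document}
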